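\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\RHom}{\operatorname{RHom}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\usepackage{hyperref}

\title{Higher $K$-Theory and Integral Motives of Cluster Varieties}
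\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the algebraic $K$-theory of a cluster variety is computed by the topology of its mirror. For a $d$-dimensional really full rank (RFR) acyclic cluster variety over any regular ring $R$, the $K$-theory spectrum is the $d$-fold shift of the $K(R)$-cohomology of the complex points of the Langlands dual variety. For every RFR sink-recurrent cluster variety over any field, and so for braid varieties and open Richardson varieties, we prove such a formula after inverting an explicit finite set of primes. We also establish two of its features at all primes. Curious Poincar\'e symmetry holds over $\Z$ for RFR sink-recurrent quivers, and the absolute Galois group of $\Q$ acts on the $K$-theory with finite coefficients of any RFR sink-recurrent cluster variety through the cyclotomic character. The last result comes from using the quantum Frobenius as a noncommutative Frobenius lift.
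\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Results}

\textit{Background.} Braid varieties and open Richardson varieties are cluster varieties $\A(\Sigma)$ of \textit{really full rank} (RFR) and \textit{sink-recurrent} seeds \cite{GLS}. The rational cohomology of such a variety is of split Tate type and has a ``curious'' Poincar\'e symmetry, which exchanges Tate weights $p$ and $d-p$ when $d=\dim\A(\Sigma)$ \cite{LS1,GLS}. Hlavinka \cite{Hl1} lifted the splitting to rational motives over number fields and proved that the Chow groups of positive codimension vanish. Two consequences of her work, in characteristic $0$, are
\begin{equation}\label{degree zero}
K_0(\A(\Sigma))\cong\Z\qquad\text{and}\qquad H^d(\A(\Sigma)(\C);\Q)\cong\Q .
\end{equation}
She points out that these varieties are stably cellular and proposes computing their finer motivic invariants. Her splitting determines the higher $K$-groups rationally. It rests on the injectivity of Hodge realization on rational extension groups, so it gives no information about torsion or about positive characteristic.

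\medskip
\textit{Results.} We find that the two statements in \eqref{degree zero} reflect, in degree $0$, an equivalence of spectra. Its other side involves the Langlands dual seed $\Sigma^\vee$ of Definition \ref{dual seed}. For a spectrum $E$ and a space $S$, let $E^S$ denote the spectrum of maps $S_+\to E$.

\begin{thm}[Theorem \ref{acyclic theorem}]\label{intro acyclic}
Let $\A(\Sigma)$ be a $d$-dimensional RFR acyclic cluster variety. For every regular ring $R$ there is an equivalence of $K(R)$-modules, natural in $R$,
\begin{equation}\label{mirror formula}
K(\A(\Sigma)_R)\simeq K(R)^{\A(\Sigma^\vee)(\C)}[d].
\end{equation}
The same holds for the truncated cluster variety of an arbitrary RFR seed.
\end{thm}

Thus all of the arithmetic of $\A(\Sigma)$ that $K$-theory sees is contained in one finite CW complex. For example, if $k$ is a perfect field of characteristic $p$ then
\[
K_i(\A(\Sigma)_k;\Z_p)\cong H^{d-i}(\A(\Sigma^\vee)(\C);\Z_p).
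\]
Over $\overline\Q$, the Galois action on the left side of \eqref{mirror formula} becomes the action of the Adams operations on the right side (Section \ref{section 6}).

Our second theorem covers every seed considered in \cite{Hl1}, at the cost of finitely many primes. Once these are inverted the variety serves as its own mirror.

\begin{thm}[Theorems \ref{splitting theorem} and \ref{K theorem}]\label{intro recurrent}
Let $\A(\Sigma)$ be a $d$-dimensional RFR sink-recurrent cluster variety with $n$ mutable vertices and symmetrizers $d_i$, and set $N=2\cdot n!\cdot d_1\cdots d_n$. Over any field, the motive of $\A(\Sigma)$ with $\Z[1/N]$ coefficients is split. For every regular ring $R$ containing a field,
\[
K(\A(\Sigma)_R)[1/N]\simeq K(R)[1/N]^{\A(\Sigma)(\C)}[d],
\]
and for all $i$
\begin{equation}\label{group formula}
K_i(\A(\Sigma)_R)[1/N]\cong\bigoplus_{j=0}^{d}H^{d-j}\big(\A(\Sigma)(\C);K_{i-j}(R)[1/N]\big).
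\end{equation}
\end{thm}

For a quiver, $N$ depends only on the number of vertices and not on the arrows. We make no assumption on the torsion in the cohomology, and the characteristic of $R$ need not be inverted.

We do \textit{not} prove \eqref{mirror formula} for general sink-recurrent seeds at the primes dividing $N$ (see Question \ref{final question}). We do prove two of its features at every prime. The first concerns the integral weight complexes $C_p$ of Subsection \ref{subsection 2.2}. These are perfect complexes of abelian groups, and $H_j(C_p)\otimes\Q$ is dual to $H^{p+j,(p,p)}(\A(\Sigma))$.

\begin{thm}[Theorem \ref{integral symmetry}]
For every $d$-dimensional cluster variety of an RFR sink-recurrent quiver, curious Poincar\'e symmetry holds over $\Z$: one has $C_p\simeq C_{d-p}$ for all $p$.
\end{thm}

Curious hard Lefschetz fails over $\Z$ already for $\Gm^4$, so the usual proof is unavailable. We use Kempf vanishing for $SL_2$ in its place. The second feature is arithmetic.

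\begin{thm}[Theorem \ref{cyclotomic theorem}]
For every RFR sink-recurrent seed $\Sigma$, every prime $\ell$ and all $i,a$, the group $\mathrm{Gal}(\overline\Q/\Q)$ acts on $K_i(\A(\Sigma)_{\overline\Q};\Z/\ell^a)$ through the $\ell$-adic cyclotomic character.
\end{thm}

Cellularity shows only that this representation is an iterated extension of Tate twists, and a rational splitting does not control extensions between torsion classes. Our proof adapts Borger's argument for schemes with Frobenius lifts \cite{Bo}. We take as our lift of the Frobenius at $r$ the quantum Frobenius, whose target is the quantum cluster algebra at an $r$-th root of unity.

\medskip
\textit{Related work.} Homological mirror symmetry is known for truncated \cite{GL}, acyclic \cite{Hl2}, and sink-recurrent \cite{HS} cluster varieties, and Lazarev \cite{La} constructs a surjection from the middle cohomology of a Weinstein domain onto $K_0$ of its wrapped category. Together these account for \eqref{mirror formula} in degree $0$. Our proofs use no symplectic topology. Liu and Liu \cite{LL2} compare the rational motives, and so the rational algebraic $K$-groups, of a sink-recurrent variety and its mirror. In \cite{LL1} they study $K_0$ and vector bundles using the anticlique stratification of \cite{LS2}. Formula \eqref{mirror formula} differs from their comparison in being integral and in exchanging algebraic $K$-theory with a topological invariant. The idea of looking for mirror symmetry in $K$-theory spectra is due to Treumann \cite{Tr}. For flag varieties, Eberhardt and Eteve \cite{EE} prove a related duality in which the higher $K$-theory of the base has been factored out.

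\subsection{Outline and Conventions}

\textit{Outline.} Section \ref{section 2} collects the cluster geometry and motivic formalism we need. Section \ref{section 3} proves Theorem \ref{intro acyclic}. Section \ref{section 4} treats integral motives and $K$-theory in the sink-recurrent case, and Section \ref{section 5} treats the Galois action. Section \ref{section 6} draws consequences.

\medskip
\textit{Conventions.} Cluster varieties are schemes over $\Z$, with frozen variables inverted. Regular rings are commutative, noetherian, and of finite Krull dimension. Limits of spectra are homotopy limits, $[1]$ denotes suspension, and $S^+$ denotes the one-point compactification of $S$.

\section{Background on Cluster Varieties and their Motives}\label{section 2}

\subsection{Seeds, Charts, and Sink Covers}

A seed $\Sigma$ has a $d\times n$ extended exchange matrix $\tilde E$, where $d=n+m$. Its principal part $E$ satisfies $d_jE_{ij}=-d_iE_{ji}$ for positive integers $d_i$, which we take to be $1$ for a quiver. Let $L=\Z^d$ be the character lattice of the cluster torus. Let $v_1,\dots,v_n\in L$ be the columns of $\tilde E$, and let $e_1,\dots,e_n:L\to\Z$ be the first $n$ coordinate functions. Up to a Laurent monomial, the $i$-th exchange relation is
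\[
x_ix_i'=1+y_i,\qquad y_i=x^{v_i}.
\]
The seed is RFR if $v_1,\dots,v_n$ extend to a basis of $L$. This property is preserved by mutation and by passing to the seed $\Sigma^{\backslash I}$ in which a set $I$ of vertices has been frozen.

\begin{defn}\label{dual seed}
Let $\Sigma$ be RFR, and extend its columns to a basis $v_1,\dots,v_d$ of $L$. The \textit{dual seed} $\Sigma^\vee$ has exchange matrix $\tilde E^\vee_{ji}=e_i(v_j)$, for $j\le d$ and $i\le n$.
\end{defn}

The dual seed is RFR with principal part $E^T$. Our results hold for any choice of the basis.

A seed is \textit{isolated} if $E=0$. Set
\[
Y=\Spec\Z[x,x',y^{\pm1}]/(xx'-1-y).
\]
If $\Sigma$ is RFR and isolated with $r$ mutable vertices, then $x_1,\dots,x_r,y_1,\dots,y_r$ extend to a basis of monomials by frozen monomials $t_a$. Therefore $\A(\Sigma)\cong Y^r\times\Gm^{d-2r}$.

The \textit{sink-recurrent} seeds form the smallest mutation-invariant class which contains the isolated seeds, and which contains $\Sigma$ whenever $\Sigma$ has a sink $s$, with set of mutable neighbors $J$, such that $\Sigma^{\backslash s}$ and $\Sigma^{\backslash J\cup s}$ are in the class. These seeds are locally acyclic \cite{GLS}. By \cite{Mu1,Mu2} their cluster algebras equal their upper cluster algebras, and a locally acyclic freezing $\Sigma^{\backslash I}$ defines the open subscheme $D(x_I)\subset\A(\Sigma)$, where $x_I=\prod_{i\in I}x_i$.

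\begin{lem}\label{sink cover}
Let $\Sigma$ be RFR, sink-recurrent, and not isolated. After mutation there is a sink $s$ with $J\ne\varnothing$ such that $\Sigma^{\backslash s}$, $\Sigma^{\backslash J}$ and $\Sigma^{\backslash J\cup s}$ are sink-recurrent. The first two define an open cover of $\A(\Sigma)$, and the third defines their intersection.
\end{lem}

\begin{proof}
Adding an isolated mutable vertex preserves sink-recurrence, by the recursion with $J=\varnothing$. If the sink provided by the definition is isolated, we freeze it, apply induction, and add it back. Otherwise we need only note that $s$ is isolated in $\Sigma^{\backslash J}$. The exchange relation at $s$ shows that $x_s$ and $x_J$ generate the unit ideal.
\end{proof}

We call induction on $n$ along these covers \textit{sink induction}, and we call the isolated cluster varieties at which it ends \textit{charts}. In particular $\A(\Sigma)$ is smooth over $\Z$.

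Adding an integer combination of the other rows of $\tilde E$ to a frozen row only rescales cluster variables by frozen monomials or changes the basis of frozen monomials. It therefore does not change the variety \cite{LS1,Fr}. The rows of an RFR matrix span $\Z^n$, so such operations turn $\tilde E$ with $n$ zero rows appended into the principal coefficient matrix $\binom{E}{I}$ with $m$ zero rows appended. Hence
\begin{equation}\label{principal}
\A(\Sigma)\times\Gm^n\cong\A(\Sigma_{prin})\times\Gm^m.
\end{equation}

An \textit{anticlique} is a set $I$ of mutable vertices with $E_{ij}=0$ for all $i,j\in I$. We write $U_I$ for the isolated cluster variety obtained by freezing the complement of an anticlique $I$.

\begin{lem}\label{codim two}
Let $\Sigma$ be RFR and sink-recurrent. Over any field, the complement of $U_\varnothing\cup\bigcup_iU_{\{i\}}$ in $\A(\Sigma)$ has codimension at least $2$.
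\end{lem}

\begin{proof}
Let $D$ be a prime divisor. We claim that in every seed at most one cluster variable vanishes on $D$. The two cluster tori of $Y$ miss only one point, so $D$ meets a cluster torus of some chart, and the claim holds for that seed.

It remains to show that the claim survives mutation at a vertex $k$. This is clear unless some $x_i$ with $i\ne k$ vanishes on $D$. In that case $D\cap U_{\{i\}}$ is the product of $\mathbb A^1$ with a torus on which $y_i=-1$. If $i$ and $k$ are adjacent, exactly one term of the $k$-th exchange binomial vanishes on $D$. If not, $y_k$ is nonconstant on $D$ because $v_i$ and $v_k$ are independent. Either way $x_k'$ does not vanish on $D$.
\end{proof}

\subsection{Cells and Weight Complexes}\label{subsection 2.2}

Let $SH(\Z)$ be the stable motivic homotopy category, with spheres $S^{p+j,p}=\Gm^{\wedge p}[j]$.

\begin{lem}\label{cells}
If $\Sigma$ is RFR and sink-recurrent, then $\A(\Sigma)_+\in SH(\Z)$ is a finite iterated extension of spheres $S^{p+j,p}$ with $0\le p\le d$ and $0\le j\le n$.
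\end{lem}

\begin{proof}
We have $V(x)\cong\mathbb A^1$ in $Y$, so purity gives a cofiber sequence $(\Gm^2)_+\to Y_+\to S^{2,1}$. Taking products proves the lemma for charts. In the Mayer--Vietoris sequence of Lemma \ref{sink cover}, only the cells of the intersection are shifted, and it has at most $n-2$ mutable vertices.
\end{proof}

By motives we mean modules over Spitzweck's motivic cohomology spectrum $H\Z$, which pulls back to Voevodsky's over a field \cite{Sp}. We write $M(X)=H\Z\wedge X_+$, and call an object of the thick subcategory generated by the $\Z(p)$ a \textit{Tate motive}.

Over $\Z$ or a field there are no maps $\Z(p)\to\Z(p')[i]$ with $p'<p$, and the endomorphism complex of $\Z(p)$ is $\Z$. A Tate motive $P$ therefore has a finite functorial filtration, with the highest weights as subobjects, whose graded pieces are
\[
\gr_pP=C_p\otimes\Z(p)[p]
\]
for perfect complexes $C_p$ of abelian groups (compare \cite{HK}). We call these the \textit{weight complexes} of $P$, and we call $P$ \textit{split} if $P\simeq\bigoplus_p\gr_pP$. The same definitions apply with coefficients in a localization of $\Z$.

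The weight complexes of $M(\A(\Sigma))$ are defined over $\Spec\Z$. They are consequently the same over every field. By Lemma \ref{cells} their homology lies in nonnegative degrees.

\begin{lem}\label{cancel tori}
The following properties of a smooth $d$-dimensional variety with Tate motive are unaffected by adding or removing a factor $\Gm$: the motive is split; $C_p\simeq C_{d-p}$ for all $p$.
\end{lem}

\begin{proof}
We have $M(X\times\Gm)=M(X)\oplus M(X)(1)[1]$. If $P$ is a retract of a split motive $P'$, choose a splitting of $P'$ inducing the identity on $\gr$. Then $\bigoplus\gr_pP\to\bigoplus\gr_pP'\simeq P'\to P$ induces the identity on $\gr$, so it is an equivalence.

The isomorphism classes of perfect complexes form a free commutative monoid under direct sum. A factor $\Gm$ multiplies the polynomial $\sum_p[C_p]t^p$ by $1+t$, which does not affect whether it is palindromic.
\end{proof}

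\section{The $K$-Theory of Acyclic Cluster Varieties}\label{section 3}

In this section $\Sigma$ is any RFR seed, and $\Delta$ is a simplicial complex whose faces are anticliques. Let $\A_\Delta$ be the scheme obtained by gluing the $U_I$, $I\in\Delta$, along $U_I\cap U_{I'}=U_{I\cap I'}$. The seeds $\Sigma$ and $\Sigma^\vee$ have the same anticliques, so we also obtain a scheme $\A^\vee_\Delta=\bigcup U_I^\vee$. For quivers these are among the cluster models of \cite{Hl2}.

If $\Delta$ consists of the vertices alone, then $\A_\Delta$ is the truncated cluster variety. If the mutable part of $\Sigma$ has no directed cycles and $\Delta$ consists of all anticliques, then $\A_\Delta=\A(\Sigma)$ and $\A_\Delta^\vee=\A(\Sigma^\vee)$. Indeed, if $x_i$ and $x_j$ vanish at a point and $i\to j$, then the $j$-th exchange relation gives an arrow $j\to k$ such that $x_k$ vanishes there too. This cannot continue forever.

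\begin{thm}\label{acyclic theorem}
For every regular ring $R$ there is an equivalence of $K(R)$-modules, natural in $R$,
\[
K((\A_\Delta)_R)\simeq K(R)^{\A_\Delta^\vee(\C)}[d].
\]
\end{thm}

We first write the left side as $K(R)\wedge F$ for a finite spectrum $F$. We then recognize $F$ as the dual of an open subset of $\C^d$ which is homotopy equivalent to the mirror.

\subsection{...as a Limit of Tori}

Since $\Sigma$ is RFR, some homomorphism $L\to\{\pm1\}$ sends every $v_i$ to $-1$. Rescaling by it, we assume in this subsection that the exchange relations read $x_ix_i'=1-y_i$.

Let $\mathcal P$ be the set of pairs $(I,J)$ with $J\subset I\in\Delta$. We declare $(I',J')\le(I,J)$ if $J\subset J'\subset I'\subset I$. This is the face poset of the cubical complex $\bigcup_{I\in\Delta}[0,1]^I$: the $i$-th coordinate of the face $(I,J)$ is $0$ if $i\notin I$, is $1$ if $i\in J$, and is free otherwise. Define
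\[
W_{I,J}=\{x_i'=0\text{ for all }i\in I\}\subset U_J.
\]
Then $W_{I,J}=\Spec\Z[Q_{I,J}]$, where
\[
Q_{I,J}=\{a\in L\mid e_j(a)\ge0\text{ for }j\in J\}/\langle v_i\mid i\in I\rangle.
\]
This monoid is the product of $\mathbb N^J$ with a lattice. If $(I',J')\le(I,J)$ then $W_{I,J}\subset W_{I',J'}$, and the inclusion is induced by the evident map $Q_{I',J'}\to Q_{I,J}$.

\begin{prop}\label{toric diagram}
Restriction gives an equivalence $K((\A_\Delta)_R)\simeq\lim_{\mathcal P}K((W_{I,J})_R)$.
\end{prop}

\begin{proof}
Both sides turn a union $\Delta_1\cup\Delta_2$ into a fiber product over the value at $\Delta_1\cap\Delta_2$. On the left this is Zariski descent, and on the right it holds because subcomplexes give downward closed subsets of $\mathcal P$. We may therefore assume that $\Delta$ is a simplex $I$.

Then $\A_\Delta$ is $Y^I$ times a torus. The diagram $W$ is the product of that torus with $|I|$ copies of
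\[
D(x)\longleftarrow D(x)\cap V(x')\longrightarrow V(x').
\]
Treating one factor at a time, it suffices to show for every smooth $R$-scheme $S$ that
\[
K(Y\times S)\simeq K(D(x)\times S)\times_{K((D(x)\cap V(x'))\times S)}K(V(x')\times S).
\]
Equivalently, restriction from $Y\times S$ to $V(x')\times S$ should be an equivalence on $K$-theory with supports in $x=0$. The lines $V(x)$ and $V(x')$ meet transversally in one point. By d\'evissage and base change, this restriction is the map $K(\mathbb A^1\times S)\to K(S)$ induced by the zero section, which is an equivalence.
\end{proof}

For a commutative monoid $Q$ with unit group $Q^\times$, the composite
\[
BQ^\times\to BGL_1(R[Q])\to\Omega^\infty K(R[Q])
\]
extends to a $K(R)$-linear map $K(R)\wedge BQ^\times_+\to K(R[Q])$, natural in $Q$ and $R$. By the fundamental theorem of $K$-theory \cite[Chapter V]{We}, this is an equivalence when $R$ is regular and $Q\cong\mathbb N^a\times\Z^b$. The classifying space of a lattice $Q^\times$ is naturally the compact torus $Q^\times\otimes S^1$.

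Set $G=L\otimes S^1$. Let $G_I$ be the quotient of $G$ by the subtorus spanned by the $v_i$ with $i\in I$. Since $I$ is an anticlique, the characters $e_i:G\to S^1$ with $i\in I$ descend to $G_I$, and
\[
G_{I,J}:=Q_{I,J}^\times\otimes S^1=\{g\in G_I\mid e_j(g)=1\text{ for }j\in J\}.
\]
Finite limits of spectra commute with smash products, so Proposition \ref{toric diagram} gives
\begin{equation}\label{constant}
K((\A_\Delta)_R)\simeq K(R)\wedge F,\qquad F:=\lim_{\mathcal P}\,(G_{I,J})_+.
\end{equation}
Here the limit is taken after passing to suspension spectra.

\subsection{...as Cohomology of the Mirror}

Let $w_1,\dots,w_d$ be the initial cluster of $\Sigma^\vee$. These are the coordinates on $L\otimes\C^*$ dual to the basis $v_1,\dots,v_d$. The exchange relations of $\Sigma^\vee$, with their usual signs, are
\[
w_iw_i'=1+\eta_i,\qquad\eta_i=\prod_jw_j^{e_i(v_j)}.
\]

\begin{con}
For $w\in\C^n\times(\C^*)^m$ let $I(w)=\{i\mid w_i=0\}$. If $I(w)\in\Delta$ and $i\in I(w)$, then $\eta_i$ involves no vanishing coordinate, so $\eta_i(w)\in\C^*$ is defined. Set
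\[
Z=\{w\in\C^n\times(\C^*)^m\mid I(w)\in\Delta,\text{ and }\eta_i(w)\notin\mathbb R_{>0}\text{ for all }i\in I(w)\}.
\]
This is an open semialgebraic subset of $\C^d$.
\end{con}

\begin{prop}\label{F is Z}
There is an equivalence $F\simeq Z^+[-d]$.
\end{prop}

\begin{proof}
Extend the diagram in \eqref{constant} by the base point to all faces of $[0,1]^n$. Since $\mathcal P$ is downward closed, this is a right Kan extension and does not change the limit. In each of the $n$ coordinates we now use the identity
\[
\lim(A\to B\leftarrow A')\simeq\operatorname{fib}(A\to B/A').
\]
It shows that $F$ is the total fiber of an $n$-cube, whose value at $I$ is the total cofiber of $J\mapsto(G_{I,J})_+$.

For $I\in\Delta$, the subtori $G_{I,J}$ are the intersections of the $G_{I,\{j\}}$. This total cofiber is therefore $O_I^+$, where
\[
O_I=\{g\in G_I\mid e_i(g)\ne1\text{ for all }i\in I\}.
\]
We put $O_I=\varnothing$ for $I\notin\Delta$. The maps $O_{I'}^+\to O_I^+$ are induced by the projections $G_{I'}\to G_I$. Thus $F[n]$ is the total cofiber of the cube of pointed spaces $I\mapsto O_I^+$.

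All the maps $G_+\to O_I^+$ are surjective. The iterated mapping cone of the cube is therefore the following quotient of $(G\times[0,\infty)^n)^+$. Over a point $\rho\in[0,\infty)^n$ whose zero coordinates form the set $I$, one projects $G$ to $G_I$ and sends the complement of $O_I$ to infinity.

The argument of $\eta_i$ is the character $e_i$. So polar coordinates identify this quotient with the one-point compactification of $Z\cap(\C^n\times(S^1)^m)$. Finally, $Z$ is the product of this last space with $\mathbb R_{>0}^m$, and $n+m=d$.
\end{proof}

\begin{prop}\label{Z is mirror}
The map $f=(w_1,\dots,w_d):\A_\Delta^\vee(\C)\to Z$ is a homotopy equivalence.
\end{prop}

\begin{proof}
The map lands in $Z$ because $\eta_i=-1$ wherever $w_i=0$. The sets $Z_I=\{w\in Z\mid I(w)\subset I\}$, $I\in\Delta$, form an open cover closed under intersection, and $f^{-1}(Z_I)=U_I^\vee(\C)$. It suffices to treat each of them.

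After a monomial change of the coordinates outside $I$, the map $U_I^\vee(\C)\to Z_I$ is the product of the identity of a torus with $|I|$ copies of
\[
(w,\eta):Y(\C)\longrightarrow(\C\times\C^*)\setminus(0\times\mathbb R_{>0}).
\]
The target is the union of $\C^*\times\C^*$ and the contractible open set $\C\times(\C\setminus\mathbb R_{\ge0})$. Over the first set, and so over the intersection, the map is a homeomorphism. The preimage of the second is $\{(w,w')\in\C^2\mid ww'\notin[1,\infty)\}$, which is star-shaped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic theorem}]
The manifold $Z$ is parallelizable of real dimension $2d$. Being semialgebraic, it is the interior of a compact manifold with boundary. Atiyah duality identifies $Z^+$ with $\mathbb S^Z[2d]$, where $\mathbb S$ is the sphere spectrum. Propositions \ref{F is Z} and \ref{Z is mirror} then give $F\simeq\mathbb S^{\A_\Delta^\vee(\C)}[d]$, and we conclude by \eqref{constant}.
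\end{proof}

\section{Integral Motives of Sink-Recurrent Cluster Varieties}\label{section 4}

The charts of a general sink-recurrent variety belong to different seeds, and we have no monomial diagram like that of Section \ref{section 3}. We work instead with a global class whose effect can be checked one chart at a time.

\subsection{The $K_2$ Class}\label{subsection 4.1}

In this subsection $X$ is a sink-recurrent cluster variety with principal coefficients over a prime field $k$. Thus $d=2n$, and $y_i=z_i\prod_jx_j^{E_{ji}}$ for frozen variables $z_i$. On the initial torus consider the following version of the Fock--Goncharov class \cite{FG}:
\[
\omega=\sum_id_i\{x_i,-z_i\}+\sum_{i<j}d_iE_{ji}\{x_i,x_j\}\in H^2(U_\varnothing;\Z(2)).
\]
Its residue along $V(x_i)\subset U_{\{i\}}$ is $(-y_i)^{\pm d_i}=1$. By the Gysin sequence it extends to $U_\varnothing\cup\bigcup_iU_{\{i\}}$. The obstruction to extending it across a closed subset of codimension $2$ lies in $CH^0(-,1)$ of that subset, which vanishes. By Lemma \ref{codim two} we obtain a class $\omega\in H^2(X;\Z(2))$.

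The Gysin sequence also shows that $\{x,-y\}$ extends to a class $\sigma$ on $Y$, and that $1$, $\{-y\}$ and $\sigma$ define an equivalence $M(Y)\simeq\Z\oplus\Z(1)[1]\oplus\Z(2)[2]$. So the motive of an isolated open $U\cong Y^r\times\Gm^{2n-2r}$ is a sum of objects $\Z(p)[p]$.

Let $H_U$ be the motivic cohomology ring of $U$ modulo the ideal generated by the positive weight cohomology of $k$. Its part of weight $p$ is dual to $C_p(U)$. Restriction to a cluster torus of $U$, with character lattice $L'$, identifies $H_U$ with the saturated subring of $\bigwedge^*L'$ generated by the $y_i$, the $t_a$, and the $x_i\wedge y_i$.

Let $V$ denote the standard representation of $SL_2$.

\begin{lem}\label{local structure}
Let $\Lambda$ be a localization of $\Z$ in which the $d_i$ are invertible, and let $U$ be a chart of $X$. Then $H_U\otimes\Lambda$ is a direct sum of representations $V^{\otimes b}$ with $b\le n$. Under this identification the part of weight $p$ has $SL_2$-weight $p-n$, and $\omega$ acts as the raising operator.
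\end{lem}

\begin{proof}
On the initial torus, the image of $\omega$ in $\bigwedge^2L$ has Pfaffian $\pm\prod d_i$. The same holds on every cluster torus. Indeed, two adjacent tori lie in a common $Y\times\Gm^{2n-2}$, and the Steinberg relation gives $\{x,-y\}=-\{x',-y\}$. The two images of $\omega$ therefore correspond under the lattice isomorphism sending $x$ to $x'^{-1}$.

On $U$ we can write $\omega=\sum_{i\le r}c_i\,x_i\wedge y_i+\omega'$, where $\omega'$ involves only the $y_i$ and $t_a$. Since the Pfaffian is a unit, so is each $c_i$. Adding a combination of the $y$'s and $t$'s to $x_i$ does not change the subring $H_U\otimes\Lambda$, and by doing so we may assume that $\omega'$ involves only the $t_a$. It is then a unimodular alternating form over a principal ideal domain, so it has a symplectic basis.

We have now written $H_U\otimes\Lambda$ as a tensor product of $n$ rings, with bases of the form $1,y,x\wedge y$ or $1,t,t',t\wedge t'$. The class $\omega$ is a sum of generators of their weight $2$ parts. Each factor is the sum of $V$, in weights $0$ and $2$, and a trivial representation in weight $1$.
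\end{proof}

\subsection{Curious Poincar\'e Symmetry over the Integers}

\begin{thm}\label{integral symmetry}
Let $\A(Q)$ be the $d$-dimensional cluster variety of an RFR sink-recurrent quiver. Then its integral weight complexes satisfy $C_p\simeq C_{d-p}$ for all $p$.
\end{thm}

\begin{proof}
By \eqref{principal} and Lemma \ref{cancel tori} we may take $X$ as in Subsection \ref{subsection 4.1}, with all $d_i=1$. We choose $k=\F_2$.

Let $\mathcal K_*$ be the sheaf of unramified Milnor $K$-theory. Its Zariski cohomology is represented in the category of motives \cite{Dg}, and $K^M_*(\F_2)=\Z$ is concentrated in degree $0$. It follows that
\[
R\Gamma(X,\mathcal K_p)\simeq\RHom(C_p,\Z).
\]
Likewise $R\Gamma(U,\mathcal K_*)=H_U$ for an isolated open $U$.

Each $H_{U_{\{i\}}}$ is saturated in $\bigwedge^*L$, so it contains the divided powers $\omega^a/a!$. By Lemma \ref{codim two} these are global sections of $\mathcal K_*$. They satisfy the divided power identities and vanish for $a>n$. Together with the grading by $p-n$, they make $\mathcal K_*$ a sheaf of representations of the Borel subgroup scheme $B\subset SL_2$ over $\Z$. Using the Godement resolution, we regard $R\Gamma(U,\mathcal K_*)$ as a complex of $B$-modules for every open $U\subset X$, compatibly with Mayer--Vietoris sequences.

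Consider the bounded below complexes $P$ of $B$-modules for which the counit
\[
R\mathrm{Ind}_B^{SL_2}P\to P
\]
is a quasi-isomorphism. They form a triangulated subcategory. It contains every $V^{\otimes b}$, by the tensor identity and the equality $R\Gamma(\mathbb P^1_\Z,\mathcal O)=\Z$, which is the simplest case of Kempf vanishing \cite{Ja}. It therefore contains $H_U$ for every chart, by Lemma \ref{local structure}. (As $H_U$ is torsion-free, the action of $\omega$ on it determines that of the divided powers.)

By sink induction the subcategory contains $R\Gamma(X,\mathcal K_*)$. So this complex is $B$-equivariantly quasi-isomorphic to a complex of $SL_2$-modules. The Weyl element exchanges the subcomplexes of weights $p-n$ and $n-p$, which proves the theorem.
\end{proof}

\subsection{Splitness Away from Small Primes}

For the rest of this section set $N=2\cdot n!\cdot d_1\cdots d_n$ and $\Lambda=\Z[1/N]$. Write $P\{a\}=P(2a)[2a]$. The next lemma is Deligne's splitting argument \cite{De}, applied to the weight filtration.

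\begin{lem}\label{deligne}
Let $P$ be a Tate motive with coefficients in $\Lambda$, and let $\omega:P\to P\{1\}$ be a morphism. Suppose that $\omega^j$ induces an equivalence $C_{n+j}\to C_{n-j}$ for every $j\ge0$. Then $P$ is split.
\end{lem}

\begin{proof}
We induct on the least $j$ such that the weights of $P$ lie in $[n-j,n+j]$, the case $j=0$ being trivial. Let $\iota:Q=\gr_{n+j}P\to P$ and $\pi:P\to Q'=\gr_{n-j}P$ be the canonical maps. Consider
\[
\bigoplus_{a=0}^jQ\{-a\}\xrightarrow{\ f=(\omega^a\iota)\ }P\xrightarrow{\ g=(\pi\omega^b)\ }\bigoplus_{b=0}^jQ'\{b\}.
\]
The entry $\pi\omega^{a+b}\iota$ of $gf$ lowers weight when $a+b<j$, so it vanishes there. It is an equivalence when $a+b=j$. Thus $gf$ is an equivalence, and $P$ is the direct sum of the source of $f$, which is split, and the fiber $P'$ of $g$.

The weights of $P'$ lie strictly between $n-j$ and $n+j$. After applying $\gr$, both $\omega^{j+1}\iota$ and $\pi\omega^{j+1}$ vanish. Hence $\gr\omega$ is block diagonal for this decomposition. The component $P'\to P'\{1\}$ of $\omega$ therefore satisfies the hypothesis, and $P'$ is split by induction.
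\end{proof}

\begin{thm}\label{splitting theorem}
Let $\Sigma$ be RFR and sink-recurrent. Over any field,
\[
M(\A(\Sigma))\otimes\Lambda\simeq\bigoplus_pC_p\otimes\Lambda(p)[p].
\]
Moreover $C_p\otimes\Lambda\simeq C_{d-p}\otimes\Lambda$, and $H_i(\A(\Sigma)(\C);\Lambda)\cong\bigoplus_pH_{i-p}(C_p)\otimes\Lambda$.
\end{thm}

\begin{proof}
For the first two claims we may take $X$ as in Subsection \ref{subsection 4.1}, by base change, \eqref{principal} and Lemma \ref{cancel tori}. Cap product with $\omega$ gives maps $M(U)\to M(U)\{1\}$ for all opens $U\subset X$, compatibly with Mayer--Vietoris sequences.

Since $n!$ is invertible, each $V^{\otimes b}$ with $b\le n$ is a sum of representations $\mathrm{Sym}^cV$ with $c\le n$. On these, the $j$-th power of the raising operator maps weight $-j$ isomorphically to weight $j$, because it multiplies a basis vector by a product of integers between $1$ and $c$. By Lemma \ref{local structure}, the hypothesis of Lemma \ref{deligne} holds for every chart. By sink induction it holds for $X$. This proves the first two claims, and the third follows from the first by Betti realization.
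\end{proof}

\subsection{From Motives to $K$-Theory}

Let $KGL$ be the motivic spectrum representing $K$-theory, let $f_jKGL$ be its slice filtration, and set $kgl=f_0KGL$. We use three facts over a perfect field.
\begin{itemize}
\item The Bott element $\beta$ identifies $f_jKGL$ with $S^{2j,j}\wedge kgl$, and $kgl/\beta\simeq H\Z$ \cite{Le}.
\item The spectrum $kgl$ is connective for the homotopy $t$-structure \cite{Ba}.
\item There is a stable Adams operation $\psi^a$ on $KGL[1/a]$, which acts on the $j$-th slice by $a^j$ \cite{Ri}.
\end{itemize}

\begin{thm}\label{K theorem}
Let $\Sigma$ be RFR and sink-recurrent, and let $R$ be a regular ring containing a field. Then there is an equivalence of $K(R)$-modules
\[
K(\A(\Sigma)_R)[1/N]\simeq K(R)[1/N]^{\A(\Sigma)(\C)}[d],
\]
and \eqref{group formula} holds.
\end{thm}

\begin{proof}
We invert $N$ throughout. Let $X$ be $\A(\Sigma)$ over the prime field of $R$. Let $\mathbb M_p$ be a wedge of spheres and Moore spectra with the homology of $C_p$, and set $W=\bigvee_p\mathbb M_p\wedge\Gm^{\wedge p}$. This motivic spectrum is connective. Theorem \ref{splitting theorem} gives a map $u:X_+\to H\Z\wedge W$ whose $H\Z$-linear extension is an equivalence.

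\textit{Step 1: $u$ lifts to $kgl\wedge W$.} The obstruction lies in $[X_+,f_1KGL\wedge W[1]]$. Since $X_+$ is compact, it suffices to show that it vanishes after localizing at each prime $\ell\nmid N$.

Let $a$ be a primitive root modulo $\ell$, and consider the operator $\prod_{j=1}^{\ell-2}(\psi^a-a^j)$ on $f_0KGL/f_{\ell-1}KGL$. It is null on $f_1KGL/f_{\ell-1}KGL$, as each factor kills one layer. It acts on the quotient $H\Z$ by the $\ell$-local unit $\prod_j(1-a^j)$. So $f_0KGL/f_{\ell-1}KGL\to H\Z$ has a section $\ell$-locally.

The remaining obstruction is a map from $X_+$ to $f_{\ell-1}KGL\wedge W[1]$, which is $\ell$-connective. This map vanishes by Lemma \ref{cells}, because $\ell>n$.

\textit{Step 2: the algebraic side.} Extend the lift to a $kgl$-linear map $kgl\wedge X_+\to kgl\wedge W$. Its cofiber is connective and vanishes modulo $\beta$. The cofiber is therefore equivalent to its own smash product with $S^{2j,j}$ for every $j$, so it is infinitely connective, and so it is zero. Invert $\beta$, change base to $R$, and take $KGL$-linear maps to $KGL$. By Bott periodicity we get
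\begin{equation}\label{algebraic side}
K(\A(\Sigma)_R)\simeq\bigoplus_p\operatorname{map}(\mathbb M_p,K(R))[p].
\end{equation}

\textit{Step 3: the topological side.} The affine variety $\A(\Sigma_{prin})(\C)$ has the homotopy type of a connected complex of dimension at most $2n$. The first $\ell$-torsion in the stable stems occurs in degree $2\ell-3\ge2n-1$. So the reduced stable Hurewicz map is bijective in degrees below $2n$ and surjective in degree $2n$, where the homology is free. In particular it is split surjective.

This property passes to products with tori and to retracts. By \eqref{principal} it holds for $\A(\Sigma)(\C)$, whose suspension spectrum is therefore a wedge of spheres and Moore spectra. By Theorem \ref{splitting theorem} this wedge is $\bigvee_p\mathbb M_p[p]$, and so
\begin{equation}\label{topological side}
K(R)^{\A(\Sigma)(\C)}[d]\simeq\bigoplus_p\operatorname{map}(\mathbb M_p,K(R))[d-p].
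\end{equation}

Since $\mathbb M_p\simeq\mathbb M_{d-p}$, the right sides of \eqref{algebraic side} and \eqref{topological side} agree. Formula \eqref{group formula} follows on taking homotopy groups, because the universal coefficient sequence of a Moore spectrum of odd order splits.
\end{proof}

For a quiver we have $E^T=-E$, so \eqref{principal} shows that $\A(\Sigma)$ and $\A(\Sigma^\vee)$ become isomorphic after multiplying by a torus. They then have the same homology, and by Step 3 the same stable homotopy type away from $N$. In this case Theorem \ref{K theorem} is exactly formula \eqref{mirror formula} with $N$ inverted.

\section{The Galois Action and the Quantum Frobenius}\label{section 5}

\begin{thm}\label{cyclotomic theorem}
Let $\Sigma$ be RFR and sink-recurrent, and let $\ell$ be any prime. Then the action of $\mathrm{Gal}(\overline\Q/\Q)$ on $K_i(\A(\Sigma)_{\overline\Q};\Z/\ell^a)$ factors through $\mathrm{Gal}(\Q(\mu_{\ell^\infty})/\Q)$.
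\end{thm}

The group $K_i(X)$ is naturally a summand of both $K_i(X\times\Gm)$ and $K_{i+1}(X\times\Gm)$. By \eqref{principal} we may therefore assume that $i\ge3$, and that $\Sigma$ has principal coefficients up to zero rows. Then $L$ carries an integral alternating form $\lambda$ with $\lambda(v_j,-)=c_je_j$ for positive integers $c_j$. This is a compatible pair in the sense of \cite{BZ}, and compatibility is preserved by mutation and freezing.

\subsection{The $K$-Theory of Quantum Cluster Algebras}

Set $R_0=\Z[q^{\pm1}]$, and let $\mathcal T$ be the quantum torus over $R_0$ with multiplication $x^ax^b=q^{\lambda(a,b)}x^{a+b}$. Let $\mathcal Y_j\subset\mathcal T$ be generated by $x_j$, $x_j'$ and the $x_k^{\pm1}$ with $k\ne j$. By \cite[Section 5]{BZ}, the algebra
\[
\U=\bigcap_{j\le n}\mathcal Y_j
\]
is invariant under mutation and contains all quantum cluster variables. For an isolated seed it is free over the frozen quantum torus, with basis the monomials in the $x_j$ and $x_j'$ which contain no product $x_jx_j'$ \cite[Section 7]{BZ}.

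Let $\U^I=\bigcap_{j\notin I}\mathcal Y_j$ be the corresponding algebra for $\Sigma^{\backslash I}$. If $b\in\U^I$, then $x_I^ab$ and $bx_I^a$ lie in $\U$ for large $a$. So $\U^I$ is the Ore localization of $\U$ at $x_I$. Such localizations are used in the same way in \cite{Mu3,LL2}. For a commutative $R_0$-algebra $R$ we write $\U_R=\U\otimes_{R_0}R$.

\begin{lem}\label{quantum cover}
For $s$ and $J$ as in Lemma \ref{sink cover}, the sequence
\begin{equation}\label{quantum MV}
0\to\U\to\U^s\oplus\U^J\to\U^{J\cup s}\to0
\end{equation}
is exact. The algebra $\U$ is flat over $R_0$. If $R$ is a domain, then $\U_R$ embeds in the quantum torus over $R$ of every seed.
\end{lem}

\begin{proof}
Exactness on the left and in the middle follows from the description by intersections. Let $b$ be an element of the cokernel on the right. Its left annihilator in $\U$ contains $x_s^a$ and $x_J^a$ for some $a$. Since $s$ is a sink, $y_s\in\U$, and $y_s^a$ is a left multiple of $x_J^a$. Up to a unit, $x_s'^ax_s^a$ is a product of factors $1+q^cy_s$. So the annihilator contains a power of $y_s$ and a polynomial in $y_s$ with constant term $1$. These generate the unit ideal of $R_0[y_s]$, and hence $b=0$.

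The other two claims hold for isolated seeds, by the basis above. Flatness follows by sink induction, since the kernel of a surjection of flat modules is flat. Consequently \eqref{quantum MV} remains exact after base change. By sink induction $\U_R$ embeds in one quantum torus, so it is a domain. It then embeds in each of the other tori, which are nonzero Ore localizations of it.
\end{proof}

Take $R=\Z$ and $q=1$. Then $\U_R$ lies between the cluster algebra and the upper cluster algebra, so it is the coordinate ring of $\A(\Sigma)$.

We use the homotopy $K$-theory $KH$ of dg algebras \cite{Tab}. It is a localizing invariant and it agrees with $K$ on regular rings. If a dg algebra has an additional grading by $\mathbb N$, then by homotopy invariance it has the same $KH$ as its part of degree $0$.

\begin{prop}\label{perfect}
The $K(R_0)$-module $KH(\U)$ is perfect. For every commutative $R_0$-algebra $R$, the natural map
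\[
KH(\U)\otimes_{K(R_0)}KH(R)\to KH(\U_R)
\]
is an equivalence.
\end{prop}

\begin{proof}
Call a dg algebra over $R_0$ \textit{good} if it has these two properties, base change being derived. Tamme's theorem \cite{Ta} says that a localizing invariant takes a homotopy pullback square of rings to a pullback square, provided that one of the maps $A\to A'$ out of the initial ring satisfies $A'\otimes^{\mathbb L}_AA'\simeq A'$. Ore localizations satisfy this condition. The theorem therefore applies to \eqref{quantum MV} and to all its base changes, and by sink induction it suffices to treat isolated seeds.

Suppose that $A$ is a $\Z$-graded flat $R_0$-algebra, and that $x\in A_1$ is a nonzerodivisor whose powers form an Ore set. Suppose also that $xA_{-1}$ is a two-sided ideal of $A_0$, and that the module $P=A/xA$ vanishes in positive degrees. The kernel of $\mathrm{Perf}(A)\to\mathrm{Perf}(A[x^{-1}])$ is generated by $P$, and this is a localization sequence \cite{NR}.

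The graded dg algebra $\RHom_A(P,P)$ is computed in internal degree $j$ by the complex $P_j\xrightarrow{x}P_{j+1}$. It is therefore quasi-isomorphic to its subalgebra of nonpositive internal degree, and its part of degree $0$ is $A_0/xA_{-1}$. We obtain a fiber sequence
\[
KH(A_0/xA_{-1})\to KH(A)\to KH(A[x^{-1}]),
\]
compatible with base change. If two of these three algebras are good, so is the third.

First let $A$ be a skew polynomial ring in $x$ over a quantum torus $A_0$. Then $A_{-1}=0$, and $A$ is good whenever $A_0$ is. Induction on the rank shows that all quantum tori are good.

Now let $A=\U$ for an isolated seed with $r\ge1$ mutable vertices. Grade it by $e_r$ and take $x=x_r$. The monomial $y_r$ is central in $A_0$, and $xA_{-1}$ is generated by an element $1+q^cy_r$. As $y_r$ belongs to a basis of monomials together with the other $x_j$ and $y_j$, the quotient $A_0/xA_{-1}$ is the algebra of an RFR isolated seed with $r-1$ mutable vertices. So is $A[x^{-1}]$. Induction on $r$ finishes the proof.
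\end{proof}

\subsection{A Noncommutative Frobenius Lift}

Let $r$ be an odd prime dividing none of the $c_j$, and let $\zeta$ be a primitive $r$-th root of unity. Write $\U_\zeta$ for the specialization of $\U$ to $\Z[\zeta]$ at $q=\zeta$.

The two monomials in the expansion of a mutated variable $x_j'$ commute up to the primitive $r$-th root of unity $\zeta^{\pm2c_j}$. So the $r$-th power of their sum is the sum of their $r$-th powers. It follows that the $r$-th powers of the quantum cluster variables, which are central, satisfy the classical exchange relations \cite[Proposition 4.4]{NTY}. By Lemma \ref{quantum cover}, the map $x^a\mapsto x^{ra}$ of tori therefore restricts to a $\Z[\zeta]$-algebra homomorphism
\[
\phi:\mathcal O(\A(\Sigma))\otimes\Z[\zeta]\longrightarrow\U_\zeta .
\]
It sends each cluster variable to the $r$-th power of its quantization. Modulo $1-\zeta$, both sides become $\mathcal O(\A(\Sigma)_{\F_r})$, and $\phi$ becomes the Frobenius.

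\begin{proof}[Proof of Theorem \ref{cyclotomic theorem}]
Set $S=\Spec\Z[1/\ell]$, and regard $q$ as the coordinate on $\mathbb G_{m,S}$.

\textit{Step 1: a local system in $q$.} Let $\mathcal V$ be the \'etale sheaf on $\mathbb G_{m,S}$ associated to $R\mapsto KH_i(\U_R;\Z/\ell^a)$. By the rigidity theorems of Gabber and Suslin \cite[Chapters IV and VI]{We}, the sheaf associated to $R\mapsto K_j(R;\Z/\ell^a)$ is $\mu_{\ell^a}^{\otimes j/2}$ for even $j\ge0$ and is zero otherwise. Its stalks are the $K$-groups of the geometric points.

By Proposition \ref{perfect}, $\mathcal V$ is obtained from these sheaves by finitely many kernels, cokernels and extensions. Hence $\mathcal V$ is a finite local system, and $\pi_1(\mathbb G_{m,\overline\Q})$ acts on it through a group whose order $e$ is a power of $\ell$. The same proposition shows that its stalk at a geometric point $\Spec k$ is $KH_i(\U_k;\Z/\ell^a)$, so that its formation commutes with base change. Its restriction $\mathcal V_1$ to $q=1$ is the Galois module in the theorem, which is thus unramified at all primes other than $\ell$.

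The pullback of $\mathcal V$ under $q\mapsto q^e$ is trivial on $\mathbb G_{m,\overline\Q}$. It is therefore isomorphic to the pullback of $\mathcal V_1$ from $S$, by an isomorphism which is the identity along $q=1$. This holds first over $\Q$, and then over $S$ because $\mathbb G_{m,S}$ is normal.

\textit{Step 2: lifting Frobenius.} Let $r\ne\ell$ be a prime as above, and set $S_r=\Spec\Z[\zeta,1/\ell]$. There is an $r$-th root of unity $\xi$ with $\xi^e=\zeta$. Restricting the isomorphism of Step 1 to $q=\xi$ gives an isomorphism
\[
\tau:\mathcal V|_{q=\zeta}\xrightarrow{\ \sim\ }\mathcal V_1|_{S_r}.
\]
At the prime $(1-\zeta)$ we have $\xi=1$, so there $\tau$ is the identity.

The homomorphism $\phi$ induces a map of sheaves $\mathcal V_1|_{S_r}\to\mathcal V|_{q=\zeta}$. The composite $\Phi=\tau\phi$ is thus an endomorphism of the local system $\mathcal V_1|_{S_r}$. On the stalk $K_i(\A(\Sigma)_{\overline\F_r};\Z/\ell^a)$ it is pullback by the $\overline\F_r$-linear Frobenius.

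Let $\sigma_r$ be the arithmetic Frobenius acting on this stalk. Then $\sigma_r\Phi$ is induced by the absolute Frobenius $\mathrm{Fr}$, so it is the Adams operation $\psi^r$ \cite{Kr}. This map is invertible. Indeed the stalk is finite, and $\mathrm{Fr}_*\mathrm{Fr}^*$ is multiplication by the class of a vector bundle of rank $r^d$, which is a unit once $r$ is inverted.

Since $\psi^r$ is natural, it too is an endomorphism of $\mathcal V_1$. So $\sigma_r=\psi^r\Phi^{-1}$ is the stalk of an endomorphism of $\mathcal V_1|_{S_r}$, and it commutes with the monodromy of $\pi_1(S_r)$.

\textit{Step 3: conclusion.} Let $F/\Q$ be the finite Galois extension cut out by $\mathcal V_1$. It is unramified at $r$, while $\Q(\zeta)$ is totally ramified at $r$. So $\pi_1(S_r)$ surjects onto $\mathrm{Gal}(F/\Q)$, and by Step 2 the Frobenius at $r$ is central in this group.

This holds for all but finitely many $r$, so $\mathrm{Gal}(F/\Q)$ is abelian by the Chebotarev density theorem. As $\ell$ is the only prime which can ramify in $F$, the Kronecker--Weber theorem gives $F\subset\Q(\mu_{\ell^\infty})$.
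\end{proof}

\section{Consequences of the Mirror Formula}\label{section 6}

\subsection{...for Higher $K$-Groups}

\begin{cor}\label{K groups}
Let $\Sigma$ be RFR and acyclic. For every regular ring $R$ there is a spectral sequence
\[
E^2_{i,j}=H^{d-i}(\A(\Sigma^\vee)(\C);K_j(R))\ \Longrightarrow\ K_{i+j}(\A(\Sigma)_R).
\]
If $k$ is a perfect field of characteristic $p$, then
\[
K_i(\A(\Sigma)_k;\Z_p)\cong H^{d-i}(\A(\Sigma^\vee)(\C);\Z_p).
\]
For $p\nmid N$ the second formula holds for every RFR sink-recurrent seed, with $\Sigma$ in place of $\Sigma^\vee$.
\end{cor}

\begin{proof}
The first statement is the Atiyah--Hirzebruch spectral sequence for the right side of \eqref{mirror formula}. The groups $K_j(k)$ are uniquely $p$-divisible for $j>0$ \cite{Kr}, so the $p$-completion of $K(k)$ is the Eilenberg--MacLane spectrum of $\Z_p$. The other statements now follow from Theorems \ref{acyclic theorem} and \ref{K theorem}.
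\end{proof}

Over a field, the corner of this spectral sequence reads $K_0(\A(\Sigma))\cong H^d(\A(\Sigma^\vee)(\C);\Z)$. This is the promised relation between the two halves of \eqref{degree zero}.

\begin{exmp}
The $A_2$ quiver without frozen vertices is RFR and self-dual. Its complex cluster variety is a simply connected affine surface of Euler characteristic $2$, so it is homotopy equivalent to $S^2$. Therefore $K_i(\A(A_2)_R)\cong K_i(R)\oplus K_{i-2}(R)$ for every regular ring $R$.
\end{exmp}

\begin{exmp}
An open Richardson variety $R^\circ_{u,w}$ of simply laced type is the cluster variety of an RFR sink-recurrent quiver with at most $d=\ell(w)-\ell(u)$ mutable vertices. For every odd prime $p>d$ we obtain
\[
K_i((R^\circ_{u,w})_{\F_p};\Z_p)\cong H^{d-i}(R^\circ_{u,w}(\C);\Z_p).
\]
\end{exmp}

\subsection{...for Adams Operations}

\begin{cor}\label{galois adams}
Let $\Sigma$ be RFR and acyclic, and let $\chi$ be the $\ell$-adic cyclotomic character. There are isomorphisms
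\[
K_i(\A(\Sigma)_{\overline\Q};\Z_\ell)\cong ku^{d-i}(\A(\Sigma^\vee)(\C);\Z_\ell)
\]
under which each $g\in\mathrm{Gal}(\overline\Q/\Q)$ acts as the stable Adams operation $\psi^{\chi(g)}$.
\end{cor}

\begin{proof}
By Suslin's theorem the $\ell$-completion of $K(\overline\Q)$ is that of connective topological $K$-theory $ku$, and $g$ acts on $\pi_{2j}$ by $\chi(g)^j$ \cite[Chapter VI]{We}. A self-map of this spectrum is determined by its effect on homotopy groups, so $g$ acts as $\psi^{\chi(g)}$. Now use the naturality in $R$ of Theorem \ref{acyclic theorem}.
\end{proof}

In the acyclic case, then, the cyclotomic action found in Theorem \ref{cyclotomic theorem} is that of the Adams operations of the mirror. For a general sink-recurrent seed we know that the action is cyclotomic, but we have not identified it. The proof of Theorem \ref{acyclic theorem} would extend if one could compare the monomial models of different seeds with all higher coherences, the first of which is the pentagon relation. We end with the following

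\begin{ques}\label{final question}
Does \eqref{mirror formula} hold for every RFR sink-recurrent seed, with no primes inverted? If so, is it induced by an assembly map to the $K$-theory of the wrapped Fukaya category, extending Lazarev's map \cite{La}, followed by the equivalence of \cite{HS}?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ba} T. Bachmann, \textit{The generalized slices of Hermitian $K$-theory}, J. Topol. 10 (2017).

\bibitem{BZ} A. Berenstein and A. Zelevinsky, \textit{Quantum cluster algebras}, Adv. Math. 195 (2005).

\bibitem{Bo} J. Borger, \textit{$\Lambda$-rings and the field with one element}, arXiv:0906.3146.

\bibitem{Dg} F. D\'eglise, \textit{Modules homotopiques}, Amer. J. Math. 133 (2011).

\bibitem{De} P. Deligne, \textit{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, in Motives, Proc. Sympos. Pure Math. 55, Part 1 (1994).

\bibitem{EE} J. N. Eberhardt and A. Eteve, \textit{Universal Koszul duality for Kac--Moody groups}, preprint (2024).

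\bibitem{FG} V. Fock and A. Goncharov, \textit{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{Fr} C. Fraser, \textit{Quasi-homomorphisms of cluster algebras}, Adv. in Appl. Math. 81 (2016).

\bibitem{GLS} P. Galashin, T. Lam, and M. Sherman-Bennett, \textit{Braid variety cluster structures, II: general type}, Invent. Math. 243 (2026).

\bibitem{GL} B. Gammage and I. Le, \textit{Mirror symmetry for truncated cluster varieties}, SIGMA 18 (2022).

\bibitem{Hl1} J. Hlavinka, \textit{Chow vanishing and motives of cluster varieties}, arXiv:2609.19744.

\bibitem{Hl2} J. Hlavinka, \textit{Functorial homological mirror symmetry for acyclic cluster varieties}, arXiv:2611.12751.

\bibitem{HS} M. Hu and V. Shende, \textit{Sinks and mirrors}, arXiv:2611.11660.

\bibitem{HK} A. Huber and B. Kahn, \textit{The slice filtration and mixed Tate motives}, Compos. Math. 142 (2006).

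\bibitem{Ja} J. C. Jantzen, \textit{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Kr} C. Kratzer, \textit{$\lambda$-structure en $K$-th\'eorie alg\'ebrique}, Comment. Math. Helv. 55 (1980).

\bibitem{LS1} T. Lam and D. E. Speyer, \textit{Cohomology of cluster varieties, I: Locally acyclic case}, Algebra Number Theory 16 (2022).

\bibitem{LS2} T. Lam and D. E. Speyer, \textit{Cohomology of cluster varieties II: Acyclic case}, J. Lond. Math. Soc. 108 (2023).

\bibitem{La} O. Lazarev, \textit{Geometric and algebraic presentations of Weinstein domains}, arXiv:1910.01101.

\bibitem{Le} M. Levine, \textit{The homotopy coniveau tower}, J. Topol. 1 (2008).

\bibitem{LL1} H. Liu and T. Liu, \textit{Algebraic vector bundles on cluster varieties}, arXiv:2610.12748.

\bibitem{LL2} H. Liu and T. Liu, \textit{Motivic mirror symmetry for sink-recurrent cluster varieties}, arXiv:2611.12863.

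\bibitem{Mu1} G. Muller, \textit{Locally acyclic cluster algebras}, Adv. Math. 233 (2013).

\bibitem{Mu2} G. Muller, \textit{$\mathcal A=\mathcal U$ for locally acyclic cluster algebras}, SIGMA 10 (2014).

\bibitem{Mu3} G. Muller, \textit{Skein and cluster algebras of marked surfaces}, Quantum Topol. 7 (2016).

\bibitem{NR} A. Neeman and A. Ranicki, \textit{Noncommutative localisation in algebraic $K$-theory I}, Geom. Topol. 8 (2004).

\bibitem{NTY} B. Nguyen, K. Trampel, and M. Yakimov, \textit{Root of unity quantum cluster algebras and discriminants}, arXiv:2012.02314.

\bibitem{Ri} J. Riou, \textit{Algebraic $K$-theory, $\mathbb A^1$-homotopy and Riemann--Roch theorems}, J. Topol. 3 (2010).

\bibitem{Sp} M. Spitzweck, \textit{A commutative $\mathbb P^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).

\bibitem{Tab} G. Tabuada, \textit{$\mathbb A^1$-homotopy theory of noncommutative motives}, J. Noncommut. Geom. 9 (2015).

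\bibitem{Ta} G. Tamme, \textit{Excision in algebraic $K$-theory revisited}, Compos. Math. 154 (2018).

\bibitem{Tr} D. Treumann, \textit{Complex $K$-theory of mirror pairs}, arXiv:1909.03018.

\bibitem{We} C. Weibel, \textit{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
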